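\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\oH}{\overline{\boldsymbol{H}}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\oK}{\overline{\boldsymbol{K}}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

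\title{The size of complex spherical codes\\ with three inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex spherical $3$-code is a finite set of unit vectors in $\mathbb{C}^d$ in which the inner products of distinct vectors take exactly three values, not all real.
Roy and Suda (2014) bounded its size by $d^2+2d$ for $d\geq 2$, and Nozaki and Suda (2015) proved that this value is not reached for $d\geq 3$.
We prove that the size is at most $\max\{4d,(d+1)(d+2)/2\}$.
The new bound is attained exactly in dimensions $1$, $2$, $4$, $7$, and we classify the codes that attain it.
In particular the largest $3$-codes in dimensions $4$ and $7$ have $16$ and $36$ points.
We also construct $3$-codes with at least $7(d-7)^2/54$ points for every $d\geq 8$.
Hence the size of a largest $3$-code has order $d^2$.
\end{abstract}

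\section{Introduction}
Write $\Omega(d)$ for the set of unit vectors in $\mathbb{C}^d$. For a finite subset $X$ of $\Omega(d)$, let
\[
D(X)=\{\bx^*\by \mid \bx,\by\in X,\ \bx\ne\by\}
\]
be its {\it angle set}. We call $X$ a {\it complex spherical $s$-code} when $D(X)$ has $s$ elements and is not contained in $\mathbb{R}$.
Two codes are {\it isomorphic} when a unitary map carries one onto the other.
This paper concerns the maximum size $N(d)$ of a $3$-code in $\Omega(d)$.

The real counterpart of this problem goes back to Delsarte, Goethals, and Seidel \cite{DGS77}.
They proved that a $2$-distance set in $S^{d-1}$ has at most $d(d+3)/2$ points, and the midpoints of the edges of a regular simplex show that the order $d^2$ is correct.
In the complex sphere, a $2$-code has at most $2d+1$ points, and the extremal ones come from doubly regular tournaments and skew Hadamard matrices \cite{NS2}.
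For $3$-codes, Roy and Suda \cite{RS} obtained
\[
N(d)\leq d^2+2d \qquad (d\geq 2).
\]
Nozaki and Suda \cite{NS3} proved that this inequality is strict for $d\geq3$. They also classified the largest $3$-codes for $d\leq 3$ by computer, with $N(1)=4$, $N(2)=8$, and $N(3)=9$.
Later work includes absolute bounds for eigenvalue multiplicities of digraphs \cite{GS}, and semidefinite programming bounds for a prescribed angle set \cite{KSY}.
As for constructions, an infinite family with size of order $d^{4/3}$ appears in \cite{NS3}. Equiangular tight frames over the cube roots of unity that come from generalized quadrangles give the order $d^{3/2}$, see \cite{CGSZ,FJMPW}. We know of no earlier family of larger order.

We prove the upper bound
\begin{equation}\label{eq:f}
N(d)\leq f(d):=\max\left\{4d,\binom{d+2}{2}\right\}=
\begin{cases}
4d & \text{if } d\leq 4,\\
(d+1)(d+2)/2 & \text{if } d\geq 5,
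\end{cases}
\end{equation}
which is asymptotically half of the previous one.
Equality holds if and only if $d\in\{1,2,4,7\}$, and in these dimensions the largest $3$-code is unique up to isomorphism and complex conjugation (Theorem~\ref{thm:main}).
Together with a new construction (Theorem~\ref{thm:lower}), this gives
\[
\frac{7}{54}(d-7)^2\leq N(d)\leq \frac{d(d+3)}{2}\qquad (d\geq 8).
\]
Thus $N(d)=\Theta(d^2)$. We do not determine the asymptotic constant.

The upper bound starts from the method of annihilator polynomials \cite{DGS77,RS}, applied with $z^2$ in place of $z\overline{z}$.
Let $\bH$ be the Gram matrix of a $3$-code. Its entrywise square $\bH\circ\bH$ has rank at most $d(d+1)/2$.
By comparing $\bH\circ\bH$ with its complex conjugate, we show that its nullity is at most $d+1$, apart from degenerate angle sets that are treated separately.
For the lower bound we orient the disjointness graph of a system of triples in such a way that the skew adjacency matrix has small rank.

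Section~\ref{sec:gram} contains the rank estimates that give \eqref{eq:f}.
Section~\ref{sec:rep} constructs the $3$-codes of quadratic size.
Section~\ref{sec:tight} classifies the $3$-codes with $f(d)$ points.

\section{Results on the Gram matrix of a $3$-code}\label{sec:gram}
In this section, we bound the size of a $3$-code according to the shape of its angle set.
Let $X$ be a $3$-code in $\Omega(d)$ and put $n=|X|$. Since $D(X)$ is closed under conjugation,
\[
D(X)=\{\alpha,\overline{\alpha},\beta\},\qquad \alpha=a+b\ii,
\]
with real numbers $a$, $b>0$, and $\beta<1$.
Let $\bA$ and $\bC$ be the adjacency matrices of the relations $\bx^*\by=\alpha$ and $\bx^*\by=\beta$ on $X$.
We write $\bI$, $\bJ$, and $\bj$ for the identity matrix, the all-ones matrix, and the all-ones vector.
The Gram matrix
\[
\bH=\bI+\alpha\bA+\overline{\alpha}\bA^T+\beta\bC
\]
and its conjugate $\oH=\bH^T$ are positive semidefinite of rank at most $d$, and
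\begin{equation}\label{eq:real}
\tfrac12(\bH+\oH)=(1-a)\bI+(\beta-a)\bC+a\bJ.
\end{equation}
Let $\bZ$ be the matrix with columns $\bx\otimes\bx$ for $\bx\in X$. Then $\bH\circ\bH=\bZ^*\bZ$. Hence $\bH\circ\bH$ is positive semidefinite, and
\begin{equation}\label{eq:rank}
\Rank(\bH\circ\bH)\leq\binom{d+1}{2}.
\end{equation}

\begin{lemma}\label{lem:collinear}
If $\beta=a$, then $n\leq 2d+1$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:real} has rank at most $2d$, and the right side has rank at least $n-1$.
\end{proof}

For the rest of this section we assume $\beta\ne a$, and we put
\begin{gather*}
h=a+\frac{b^2}{\beta-a},\qquad g=a-\frac{b^2}{\beta-a},\\
q=\frac{\beta-g}{2},\qquad p=q+2a,\qquad \sigma=(1-\beta)(1-h).
\end{gather*}
Note that $h+g=2a$ and $p+q=\beta+h$. The number $q$ is non-zero and has the sign of $\beta-a$.

\begin{lemma}\label{lem:identities}
The following identities hold:
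\begin{align}
\bH\circ\bH&=p\bH+q\oH-\beta h\bJ+\sigma\bI,\label{eq:square}\\
\bH\circ\oH&=\frac{\beta+g}{2}(\bH+\oH)-\beta g\bJ+(1-\beta)(1-g)\bI.\label{eq:abs}
\end{align}
\end{lemma}
\begin{proof}
Consider
\[
F(z)=z^2-pz-q\overline{z}+\beta h,\qquad
G(z)=z\overline{z}-\frac{\beta+g}{2}(z+\overline{z})+\beta g.
\]
For real $z$ we have $F(z)=(z-\beta)(z-h)$ and $G(z)=(z-\beta)(z-g)$. Since $p-q=2a$, we also have
\[
F(\alpha)=(a-\beta)(a-h)-b^2=0,\qquad G(\alpha)=(a-\beta)(a-g)+b^2=0.
\]
Thus $F$ and $G$ vanish on $D(X)$. Applying them to the entries of $\bH$ gives the identities.
\end{proof}

When $\sigma\ne0$, the polynomial $F$ and the general bound \cite[Theorem~4.2]{RS} already give $n\leq d(d+5)/2+1$. To reach $f(d)$ we use positive semidefiniteness as well.

\begin{lemma}\label{lem:negative}
If $\sigma<0$, then $n\leq 2d+1$.
\end{lemma}
\begin{proof}
If $n>2d+1$, then $\bH$, $\oH$, and $\bJ$ have a common non-zero null vector. By \eqref{eq:square}, it is an eigenvector of $\bH\circ\bH$ with eigenvalue $\sigma$, so $\sigma\geq0$.
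\end{proof}

For $\sigma=0$ we use Macaulay's theorem. Each positive integer $s$ can be written uniquely as $s=\binom{u}{2}+v$ with integers $0\leq v<u$. Put $\mu(s)=\binom{u+1}{3}+\binom{v+1}{2}$, and $\mu(0)=0$.

\begin{theorem}[Macaulay, see {\cite[Theorem~4.2.10]{BH}}]\label{thm:macaulay}
Let $R=\bigoplus_{i\geq0}R_i$ be a graded commutative algebra with $R_0=\mathbb{C}$ that is generated by finitely many elements of $R_1$. Then $\dim R_3\leq\mu(\dim R_2)$.
\end{theorem}

The first values are $\mu(1)=1$, $\mu(2)=2$, $\mu(3)=4$, and $\mu(4)=5$. For $s\geq1$ we have $\mu(s+1)-\mu(s)=v+1\leq s$. Hence $\mu$ is increasing, and $\mu(s)<\binom{s}{2}$ for $s\geq4$ by induction.

\begin{lemma}\label{lem:zero}
If $\sigma=0$, then $n<f(d)$.
\end{lemma}
\begin{proof}
We have $h=1>a$, so $\beta>a>-1$. Since $d=1$ forces $\beta=-1$, it follows that $d\geq2$.

Let $\mathcal{P}_i$ be the space of functions on $X$ given by polynomials in $\mathbb{C}[z_1,\ldots,z_d]$ of degree at most $i$, and let $\mathcal{P}_{-1}=0$.
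For $\bx\in X$, the function
\[
\by\mapsto(\bx^*\by-\alpha)(\bx^*\by-\overline{\alpha})(\bx^*\by-\beta)
\]
on $X$ is non-zero exactly at $\bx$. Therefore $\dim\mathcal{P}_3=n$.

The row space of $\bH\circ\bH=\bZ^*\bZ$ equals that of $\bZ$, which consists of the restrictions to $X$ of all homogeneous quadratic polynomials.
The rows of $\bH$ and $\bJ$ lie in $\mathcal{P}_1$. By \eqref{eq:square} with $\sigma=0$, the space $\mathcal{P}_2$ is contained in the sum of $\mathcal{P}_1$ and the row space of $\oH$. Thus $\dim\mathcal{P}_2/\mathcal{P}_1\leq d$.

Theorem~\ref{thm:macaulay} for the graded algebra $\bigoplus_i\mathcal{P}_i/\mathcal{P}_{i-1}$ now gives
\[
n\leq 1+d+d+\mu(d).
\]
For $d=2,3,4$ the right side is $7,11,14$, which is less than $4d$. For $d\geq5$ it is less than $2d+1+\binom d2=\binom{d+2}{2}$.
\end{proof}

Next we treat $a=0$. The first part of the following lemma is a case of Rankin's bound \cite{R55}.

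\begin{lemma}\label{lem:a0}
Suppose $a=0$. Then the following hold.
\begin{enumerate}
\item If $\beta<0$, then $n\leq4d$. Equality implies $\beta=-1$ and $X=-X$.
\item If $\beta>0$ and $\sigma>0$, then $n\leq\binom{d+1}{2}+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): By \eqref{eq:real}, the matrix $\bI-|\beta|\bC$ is positive semidefinite of rank at most $2d$.
By the Perron--Frobenius theorem, each connected component of the graph of $\bC$ contributes at most one to its nullity, and an isolated vertex contributes nothing.
The nullity is therefore at most $n/2$, and $n\leq4d$.
In the case of equality, every component is a single edge with a singular block. This means $\beta=-1$ and $X=-X$.

(2): Here $p=q>0$. By \eqref{eq:square}, the Hermitian form of $\bH\circ\bH$ is positive definite on $\bj^\perp$. Its rank is at least $n-1$, and \eqref{eq:rank} applies.
\end{proof}

The remaining case is the main one.

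\begin{theorem}\label{thm:generic}
Suppose $\beta\neq a$, $a\ne0$, and $\sigma>0$. Then $n\leq\binom{d+2}{2}$. If equality holds, then
\begin{equation}\label{eq:algebra}
\bH\bJ=0,\qquad \bH\oH=0,\qquad \bH^2=\frac nd\bH,
\end{equation}
and, with $\Delta=(n-1)\beta+1$,
\begin{equation}\label{eq:parameters}
h\Delta=1-\beta,\qquad g\Delta=1-\beta-\frac nd,\qquad \min\{p,q\}=-d\beta h.
\end{equation}
\end{theorem}
\begin{proof}
Let $\bK=\bH$ if $a<0$, and $\bK=\oH$ if $a>0$. Subtracting \eqref{eq:square} from its conjugate, we obtain
\[
\oH\circ\oH-\bH\circ\bH=-2a(\bH-\oH)=2|a|(\bK-\oK).
\]
Let $\mathcal{E}$ be the null space of $\bH\circ\bH$. Since $\oH\circ\oH$ is positive semidefinite,
\[
\bv^*\bK\bv\geq\bv^*\oK\bv\geq0\qquad(\bv\in\mathcal{E}).
\]
Suppose $\bv\in\mathcal{E}$ and $\bK\bv=0$. Then $\oK\bv=0$ too, and \eqref{eq:square} gives $\sigma\bv=\beta h\bJ\bv$. Hence $\bv$ is a multiple of $\bj$. This shows that
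\[
\dim\mathcal{E}\leq\dim\bK\mathcal{E}+1\leq d+1,
\]
and \eqref{eq:rank} yields $n\leq\binom{d+1}{2}+d+1=\binom{d+2}{2}$.

Assume that equality holds. Then $\Rank(\bK)=d$, the space $\bK\mathcal{E}$ is the whole column space of $\bK$, and $\bj$ is a vector of $\mathcal{E}$ with $\bK\bj=\oK\bj=0$.
Applying \eqref{eq:square} to $\bj$ gives $\sigma=n\beta h$, which is the first equation in \eqref{eq:parameters}. Moreover
\[
\tr(\bH\oH)=\bj^T(\bH\circ\bH)\bj=0.
\]
Both factors are positive semidefinite, so $\bH\oH=\oH\bH=0$.

The coefficient of $\bK$ in \eqref{eq:square} is $\lambda=\min\{p,q\}$. It follows that
\[
\bK(\bH\circ\bH)=(\lambda\bK+\sigma\bI)\bK.
\]
Hence $\lambda\bK+\sigma\bI$ vanishes on $\bK\mathcal{E}$, the column space of $\bK$. As $\sigma\ne0$, the matrix $\bK$ has only one non-zero eigenvalue, and this is $n/d$ because $\tr\bK=n$.
We obtain \eqref{eq:algebra} and $\lambda=-\sigma d/n=-d\beta h$.

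Finally, the sum of the entries of $\bH\circ\oH$ is $\tr(\bH^2)=n^2/d$. By \eqref{eq:abs},
\[
\frac nd=-n\beta g+(1-\beta)(1-g),
\]
which is the second equation in \eqref{eq:parameters}.
\end{proof}

\section{Representations of oriented graphs on triples}\label{sec:rep}
In this section, we construct $3$-codes of quadratic size.
Let $V$ be a finite set. For a real matrix $\bS$ indexed by $V$, a vector $\gamma\in\mathbb{R}^V$, and subsets $T,U$ of $V$, we write
\[
\bS(T,U)=\sum_{u\in T}\sum_{v\in U}\bS_{uv},\qquad \gamma(T)=\sum_{u\in T}\gamma_u.
\]
Let $\mathcal{L}$ be a family of $3$-subsets of $V$, any two of which share at most one point.
We say that a real skew-symmetric matrix $\bS$ {\it orients} $\mathcal{L}$ if, for all $T,U\in\mathcal{L}$,
\begin{equation}\label{eq:orient}
|\bS(T,U)|=
\begin{cases}
1&\text{if } T\cap U=\emptyset,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The pairs $(T,U)$ with $\bS(T,U)=1$ then form an oriented graph on $\mathcal{L}$. The next lemma gives a complex spherical representation of this graph in the sense of \cite{NS3}.

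\begin{lemma}\label{lem:rep}
Suppose that $\bS$ orients $\mathcal{L}$, and that $\mathcal{L}$ contains both a disjoint pair and an intersecting pair of distinct triples. Then there exists a $3$-code in $\Omega(|V|-1)$ with $|\mathcal{L}|$ points.
\end{lemma}
\begin{proof}
The Hermitian matrix $\ii\bS$ is non-zero and has trace zero, so its smallest eigenvalue is $-1/c$ for some $c>0$. Then $\bI+c\ii\bS$ is positive semidefinite and singular.
Let $\bN$ be the incidence matrix with rows indexed by $V$ and columns indexed by $\mathcal{L}$. The matrix
\[
\tfrac13\bN^T(\bI+c\ii\bS)\bN
\]
is positive semidefinite of rank at most $|V|-1$. Its diagonal entries are $1$. Its other entries are $1/3$ for intersecting triples and $\pm c\ii/3$ for disjoint triples. It is therefore the Gram matrix of the required code.
\end{proof}

Fix a positive integer $m$ and put $M=3m$. For an integer $u$ with $|u|<M$, define
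\[
\psi(u)=\sgn(u)-\frac{2u}{M},
\]
where $\sgn(0)=0$. The following is the classical carry identity for the sawtooth function. It also lies behind the triangle with three special directions studied by Kiss and Somlai \cite{KS}.

\begin{lemma}\label{lem:saw}
Let $u_1,u_2,u_3$ be integers with $|u_i|<M$ whose sum is divisible by $M$. Then $\psi(u_1)+\psi(u_2)+\psi(u_3)$ is $0$ if some $u_i$ is zero, and is $\pm1$ otherwise.
\end{lemma}
\begin{proof}
The function $\psi$ is odd, and $\psi(u)$ depends only on $u$ modulo $M$. This proves the first assertion. If no $u_i$ is zero, we may assume $0<u_i<M$. Then $u_1+u_2+u_3$ is $M$ or $2M$, and the sum in question is $3-2$ or $3-4$.
\end{proof}

Let $V$ be the union of the three sets $V_i=\{i\}\times\{0,1,\ldots,M-1\}$, $i=1,2,3$.
Divide $\{0,1,\ldots,M-1\}$ into the intervals $I_j=\{(j-1)m,\ldots,jm-1\}$, $j=1,2,3$.
Put $s=\lfloor3(m-1)/2\rfloor$ and $\ell=3m+s$. We define $\mathcal{L}=\mathcal{L}_0\cup\mathcal{L}_1\cup\mathcal{L}_2$ by
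\begin{align*}
\mathcal{L}_0&=\bigl\{\{(1,x_1),(2,x_2),(3,x_3)\}\subset V\mid x_1+x_2+x_3\equiv0 \pmod M\bigr\},\\
\mathcal{L}_i&=\bigl\{\{(i,x_1),(i,x_2),(i,x_3)\}\mid x_j\in I_j,\ x_1+x_2+x_3=\ell\bigr\}\quad(i=1,2).
\end{align*}
We call $x_1,x_2,x_3$ the {\it coordinates} of a triple.
Within each of the three families, two points of a triple determine the third. A triple of $\mathcal{L}_0$ has only one point in each $V_i$. Hence distinct members of $\mathcal{L}$ share at most one point.

The family $\mathcal{L}_0$ is a cyclic Latin square and has $9m^2$ members. For $i=1,2$, the members of $\mathcal{L}_i$ correspond to the solutions of $u_1+u_2+u_3=s$ with $0\leq u_j<m$. Since $s<2m$,
\begin{equation}\label{eq:count}
|\mathcal{L}_i|=\binom{s+2}{2}-3\binom{s-m+2}{2}=\left\lceil\frac{3m^2}{4}\right\rceil.
\end{equation}

\begin{lemma}\label{lem:orient}
There exists a skew-symmetric matrix that orients $\mathcal{L}$.
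\end{lemma}
\begin{proof}
Let $\bS_0$ be the skew-symmetric matrix whose entry at $((i,u),(i',v))$ is $\psi(u-v)$ if $i=i'$, and $0$ otherwise. For $v\in I_j$, put
\[
\theta(v)=4-2j-\frac{2(\ell-3v)}{M}.
\]
If $x_1,x_2,x_3$ are the coordinates of a triple in $\mathcal{L}_1\cup\mathcal{L}_2$, then
\begin{gather}
\psi(x_1-v)+\psi(x_2-v)+\psi(x_3-v)=\sgn(x_j-v)+\theta(v)\quad(v\in I_j),\label{eq:theta1}\\
\theta(x_1)+\theta(x_2)+\theta(x_3)=0.\label{eq:theta2}
\end{gather}
Indeed, the two coordinates outside $I_j$ contribute $(3-j)-(j-1)=4-2j$ to the sum of the signs in \eqref{eq:theta1}, and both equations then follow from $x_1+x_2+x_3=\ell$.

For $i=1,2$, let $\theta_i\in\mathbb{R}^V$ have the entry $\theta(v)$ at $(i,v)$ and vanish outside $V_i$. Let $\gamma_i\in\mathbb{R}^V$ be equal to $1/3$ on $V_i$, to $-1/3$ on $V_3$, and to $0$ elsewhere.
Then $\gamma_i(T)=1$ for $T\in\mathcal{L}_i$, and $\gamma_i(T)=0$ for every other $T\in\mathcal{L}$. By \eqref{eq:theta2}, we have $\theta_i(T)=0$ for $T\in\mathcal{L}_1\cup\mathcal{L}_2$. Define
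\[
\bS=\bS_0-\sum_{i=1}^2(\gamma_i\theta_i^T-\theta_i\gamma_i^T)+(\gamma_1\gamma_2^T-\gamma_2\gamma_1^T).
\]
We verify \eqref{eq:orient} for triples $T$ and $U$ with coordinates $x_j$ and $y_j$. By skew-symmetry there are four cases.
\begin{enumerate}
\item Let $T,U\in\mathcal{L}_0$. Then $\bS(T,U)=\sum_{j}\psi(x_j-y_j)$, and Lemma~\ref{lem:saw} applies.
\item Let $T\in\mathcal{L}_i$ with $i\in\{1,2\}$, and $U\in\mathcal{L}_0$. Choose $j$ with $y_i\in I_j$. By \eqref{eq:theta1},
\[
\bS(T,U)=\bS_0(T,U)-\theta(y_i)=\sgn(x_j-y_i).
\]
This is zero exactly when $T$ and $U$ intersect.
\item Let $T,U\in\mathcal{L}_i$ with $i\in\{1,2\}$. By \eqref{eq:theta1} and \eqref{eq:theta2},
\[
\bS(T,U)=\bS_0(T,U)=\sum_{j=1}^3\sgn(x_j-y_j).
\]
The three differences have sum zero. If one of them vanishes, the other two signs cancel. Otherwise the three signs are not all equal, and their sum is $\pm1$.
\item Let $T\in\mathcal{L}_1$ and $U\in\mathcal{L}_2$. These triples are disjoint, and $\bS(T,U)=\gamma_1(T)\gamma_2(U)=1$.\qedhere
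\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:lower}
For every positive integer $m$, there exists a $3$-code in $\Omega(9m-1)$ with $9m^2+2\lceil3m^2/4\rceil$ points. Consequently $N(d)\geq7(d-7)^2/54$ for every $d\geq8$.
\end{theorem}
\begin{proof}
In $\mathcal{L}_0$, the triple with coordinates $(0,0,0)$ meets the one with coordinates $(0,1,M-1)$, and is disjoint from the one with coordinates $(1,1,M-2)$.
The first assertion thus follows from Lemmas~\ref{lem:rep} and \ref{lem:orient} and equation \eqref{eq:count}.
For $d\geq8$, take $m=\lfloor(d+1)/9\rfloor\geq(d-7)/9$. The code lies in $\Omega(d)$ and has at least $21m^2/2$ points.
\end{proof}

\section{Complex spherical $3$-codes attaining the bound}\label{sec:tight}
In this section, we complete the proof of \eqref{eq:f} and determine the cases of equality. We first describe the codes that will occur.

A {\it skew Hadamard matrix} of order $r$ is a $(1,-1)$-matrix $\bI+\bW$ with $\bW^T=-\bW$ and $\bW\bW^T=(r-1)\bI$.
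Conjugating by a diagonal sign matrix, we can make its first row positive. The remaining rows and columns then describe a doubly regular tournament on $r-1$ vertices.
It is well known that this tournament is unique for $r=2,4,8$. Hence, for these orders, there is exactly one skew Hadamard matrix up to conjugation by signed permutation matrices. There is no Hadamard matrix of order $6$.

\begin{example}\label{ex:hadamard}
Let $\bI+\bW$ be a skew Hadamard matrix of order $2d$. The matrix $\bI+\ii\bW/\sqrt{2d-1}$ has eigenvalues $0$ and $2$, each with multiplicity $d$. It is the Gram matrix of a set $Y\subset\Omega(d)$, which is one of the $2$-codes in \cite{NS2}. The set $Y\cup(-Y)$ is a $3$-code with $4d$ points and angle set
\[
\left\{\pm\frac{\ii}{\sqrt{2d-1}},\,-1\right\}.
\]
For $d=1,2$, these are the tight $3$-codes of \cite{NS3}.
\end{example}

Let $\bI,\bA,\bA^T,\bC$ be non-zero $(0,1)$-matrices with sum $\bJ$. They form a {\it non-symmetric association scheme of class $3$} if their linear span is a commutative algebra.
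Iwasaki \cite{I73} found such a scheme on $36$ points from the group $PSU(3,3^2)$, and Goldbach and Claasen proved its uniqueness.

\begin{theorem}[\cite{GC94}, see also \cite{J09}]\label{thm:GC}
Up to permuting the points and exchanging $\bA$ with $\bA^T$, there is exactly one non-symmetric association scheme of class $3$ on $36$ points such that
\begin{equation}\label{eq:36}
\bA^2=4\bA^T+\bC,\qquad \bA\bA^T=7\bI+2\bC.
\end{equation}
\end{theorem}

In this scheme, $\bC$ is the adjacency matrix of a strongly regular graph with parameters $(36,21,12,12)$.

\begin{example}\label{ex:36}
In the scheme of Theorem~\ref{thm:GC}, the matrix $\bA$ is normal and $\bA\bj=7\bj$.
By \eqref{eq:36}, each eigenvalue $\tau$ of $\bA$ on $\bj^\perp$ satisfies $\tau^2=3\overline{\tau}-\tau-1$, so $\tau$ is $1$ or $-2\pm3\ii$. Since $\tr\bA=0$, each of the last two has multiplicity $7$. Define
\begin{equation}\label{eq:H36}
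\bH=\frac17\left(6\bI+\bJ+3(-1+\ii)\bA+3(-1-\ii)\bA^T\right).
\end{equation}
This matrix acts as $36/7$ on the eigenspace of $\bA$ for $-2-3\ii$, and as $0$ on the other eigenspaces.
It is therefore the Gram matrix of a $3$-code in $\Omega(7)$ with $36$ points and angle set
\[
\left\{\frac{-2\pm3\ii}{7},\,\frac17\right\}.
\]
\end{example}

The next lemma solves the equations of Theorem~\ref{thm:generic}. As in \cite{NS3}, the last step is a divisibility condition. Here we obtain it from the ratio of Larman, Rogers, and Seidel \cite{LRS}. We use the notation of Section~\ref{sec:gram}.

\begin{lemma}\label{lem:seven}
Suppose that $d\geq5$ and that equality holds in Theorem~$\ref{thm:generic}$. Then $d=7$, $\alpha=(-2+3\ii)/7$, and $\beta=1/7$.
\end{lemma}
\begin{proof}
Since $n=(d+1)(d+2)/2>2d+1$, the matrices $\bH$, $\oH$, and $\bJ$ have a common non-zero null vector. Put
\[
k=\frac{1-a}{\beta-a}.
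\]
By \eqref{eq:real}, the number $-k$ is an eigenvalue of $\bC$, so $k$ is an algebraic integer. By \eqref{eq:parameters}, we have $\Delta\ne0$ and
\begin{equation}\label{eq:a}
2a=h+g=\frac{2-2\beta-n/d}{\Delta}.
\end{equation}
Put $y=d\beta$.

First suppose $a>0$. The last equation in \eqref{eq:parameters} reads $(\beta-g)/2=-d\beta h$. Multiplying it by $4d\Delta$ and using the other two equations, we obtain
\[
(d-1)y^2+4(d+1)y+d^2+d+2=0.
\]
The discriminant $4(-d^3+4d^2+7d+6)$ is negative for $d\geq6$. Hence $d=5$ and $y\in\{-2,-4\}$.
By \eqref{eq:a}, the pair $(\beta,a)$ is $(-2/5,1/10)$ or $(-4/5,1/50)$. Then $k$ is $-9/5$ or $-49/41$, and neither is an algebraic integer.

Thus $a<0$. The last equation in \eqref{eq:parameters} now reads $h+(\beta+g)/2=-d\beta h$, and the same calculation gives
\[
(d-1)(y^2+4y-d+2)=0.
\]
Put $t=y+2$. Then $t^2=d+2$, so $t$ is an algebraic integer and $|t|\geq\sqrt7$. In terms of $t$,
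\[
n=\frac{t^2(t^2-1)}{2},\qquad \Delta=\frac{t(t-1)^2}{2},\qquad 2da=\frac{4-t-t^2}{t-1}.
\]
It follows that
\[
k=\frac{(2t-3)(t+1)}{3t-5},\qquad\text{that is,}\qquad 9k=6t+7+\frac{8}{3t-5}.
\]
Hence $8/(3t-5)$ is an algebraic integer.
If $t$ is irrational, the norm of this number is $-64/(9d-7)$, which is not an integer for $d\geq5$.
So $t$ is an integer with $|t|\geq3$, and $3t-5$ divides $8$. This forces $t=3$.
We conclude that $d=7$, $\beta=h=1/7$, $a=-2/7$, and $b^2=(\beta-a)(h-a)=9/49$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $3$-code $X$ in $\Omega(d)$ satisfies
\[
|X|\leq
\begin{cases}
4d & \text{if } d\leq 4,\\
(d+1)(d+2)/2 & \text{if } d\geq 5.
\end{cases}
\]
Equality holds precisely in the following cases.
\begin{enumerate}
\item $d\in\{1,2,4\}$, and $X$ is isomorphic to the code in Example~$\ref{ex:hadamard}$.
\item $d=7$, and $X$ is isomorphic to the code in Example~$\ref{ex:36}$ or to its complex conjugate.
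\end{enumerate}
\end{theorem}
\begin{proof}
The numbers $2d+1$ and $\binom{d+1}{2}+1$ are both less than $f(d)$.
Suppose $n=|X|\geq f(d)$. By Lemmas~\ref{lem:collinear}, \ref{lem:negative}, and \ref{lem:zero}, we have $\beta\ne a$ and $\sigma>0$.

Assume $a=0$. By Lemma~\ref{lem:a0}, we have $n=4d=f(d)$, $\beta=-1$, and $X=-X$. In particular $d\leq4$.
Choose one vector from each antipodal pair. The Gram matrix of the chosen vectors is $\bI+b\ii\bW$, where $\bW$ is skew-symmetric of order $2d$ with off-diagonal entries $\pm1$.
Its rank is at most $d$, so $-1/b$ is an eigenvalue of $\ii\bW$ with multiplicity at least $d$. The spectrum of $\ii\bW$ is symmetric about $0$, and hence $\bW\bW^T=b^{-2}\bI$.
Thus $b^{-2}=2d-1$, and $\bI+\bW$ is a skew Hadamard matrix. It follows that $d\in\{1,2,4\}$.
Conjugating $\bW$ by a signed permutation matrix only changes the choice and the order of the vectors, so $X$ is determined up to isomorphism. This is case~(1).

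Assume $a\ne0$. By Theorem~\ref{thm:generic}, we have $n=\binom{d+2}{2}=f(d)$, and hence $d\geq5$.
Lemma~\ref{lem:seven} shows that $d=7$, $n=36$, and $\bH$ has the form \eqref{eq:H36}. Solving \eqref{eq:H36} and its conjugate for $\bA$, we obtain
\[
\bA=\bI+\frac16\bJ-\frac{7}{12}\left((1+\ii)\bH+(1-\ii)\oH\right).
\]
The span of $\bI,\bA,\bA^T,\bC$ therefore equals that of $\bI,\bJ,\bH,\oH$, which is a commutative algebra by \eqref{eq:algebra}.
On the column spaces of $\bJ$, $\bH$, and $\oH$, and on the orthogonal complement of their sum, the pair $(\bA,\bC)$ has the eigenvalues
\[
(7,21),\qquad(-2-3\ii,3),\qquad(-2+3\ii,3),\qquad(1,-3),
\]
respectively. These values satisfy both equations in \eqref{eq:36}.
Exchanging $\bA$ with $\bA^T$ replaces $\bH$ by $\oH$, so Theorem~\ref{thm:GC} gives case~(2).

Conversely, the codes in (1) and (2) have $f(d)$ points.
\end{proof}

Since $f(d)<d^2+2d$ for $d\geq3$, Theorem~\ref{thm:main} contains the non-existence theorem of \cite{NS3}.
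Table~1 lists the resulting information for small $d$. The values for $d\leq3$ are in \cite{NS3}, and the lower bound for $d=6$ is Example~\ref{ex:hadamard} for the Paley matrix of order $12$.
\begin{center}
$
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&7\\ \hline
N(d)&4&8&9&16&16\text{--}20&24\text{--}27&36
\end{array}
$\\[2pt]
Table 1
\end{center}
Theorems~\ref{thm:lower} and \ref{thm:main} together determine the order of $N(d)$.

\begin{corollary}\label{cor:order}
For every $d\geq8$,
\[
\frac{7}{54}(d-7)^2\leq N(d)\leq\frac{d(d+3)}{2}.
\]
\end{corollary}

\begin{remark}
Any further improvement of the upper bound has to deal with equiangular lines over the cube roots of unity, which are studied in \cite{BPT,CGSZ}.
Let $d\geq8$ and $0<c<1$. Suppose that $\binom{d+2}{2}$ vectors in $\Omega(d+1)$ have all their pairwise inner products in $\{c\omega\mid\omega^3=1\}$.
Fix one of them, say $\bx$, and multiply the others by cube roots of unity so that their inner products with $\bx$ equal $c$.
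Their normalized projections onto $\bx^\perp$ are $d(d+3)/2$ points of $\Omega(d)$ with inner products $(c\omega-c^2)/(1-c^2)$. There are more than $2d+1$ points, so all three values occur by the argument of Lemma~\ref{lem:collinear}.
These points would attain the upper bound in Corollary~\ref{cor:order}. We do not know whether such systems of lines exist.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BPT}
B.~G. Bodmann, V.~I. Paulsen, and M.~Tomforde, Equiangular tight frames from complex Seidel matrices containing cube roots of unity, {\it Linear Algebra Appl.} 430 (2009), 396--417.

\bibitem{BH}
W.~Bruns and J.~Herzog, {\it Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CGSZ}
G.~Coutinho, C.~Godsil, M.~Shirazi, and H.~Zhan, Equiangular lines and covers of the complete graph, {\it Linear Algebra Appl.} 488 (2016), 264--283.

\bibitem{DGS77}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, Spherical codes and designs, {\it Geom. Dedicata} 6 (1977), 363--388.

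\bibitem{FJMPW}
M.~Fickus, J.~Jasper, D.~G. Mixon, J.~D. Peterson, and C.~E. Watson, Polyphase equiangular tight frames and abelian generalized quadrangles, {\it Appl. Comput. Harmon. Anal.} 47 (2019), 628--661.

\bibitem{GS}
A.~L. Gavrilyuk and S.~Suda, On the multiplicities of digraph eigenvalues, arXiv:1911.11055.

\bibitem{GC94}
R.~W. Goldbach and H.~L. Claasen, A primitive non-symmetric $3$-class association scheme on $36$ elements with $p^1_{11}=0$ exists and is unique, {\it European J. Combin.} 15 (1994), 519--524.

\bibitem{I73}
S.~Iwasaki, A characterization of $PSU(3,3^2)$ as a permutation group of rank $4$, {\it Hokkaido Math. J.} 2 (1973), 231--235.

\bibitem{J09}
L.~K. J{\o}rgensen, Algorithmic approach to non-symmetric $3$-class association schemes, in: {\it Algorithmic Algebraic Combinatorics and Gr\"obner Bases}, Springer, 2009, 251--268.

\bibitem{KSY}
W.-J. Kao, S.~Suda, and W.-H. Yu, Semidefinite programming bounds for complex spherical codes, arXiv:2204.04108.

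\bibitem{KS}
G.~Kiss and G.~Somlai, Special directions on the finite affine plane, arXiv:2109.13992.

\bibitem{LRS}
D.~G. Larman, C.~A. Rogers, and J.~J. Seidel, On two-distance sets in Euclidean space, {\it Bull. London Math. Soc.} 9 (1977), 261--267.

\bibitem{NS2}
H.~Nozaki and S.~Suda, Complex spherical codes with two inner products, arXiv:1503.01575.

\bibitem{NS3}
H.~Nozaki and S.~Suda, Complex spherical codes with three inner products, arXiv:1509.02999.

\bibitem{R55}
R.~A. Rankin, The closest packing of spherical caps in $n$ dimensions, {\it Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

\bibitem{RS}
A.~Roy and S.~Suda, Complex spherical designs and codes, {\it J. Combin. Des.} 22 (2014), 105--148.
\end{thebibliography}

\end{document}
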